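\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\wt}{\widetilde}
\newcommand{\gap}{\vspace{5pt}}

\begin{document}

\title{Good and bad arcs for blowing up postcritically finite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilgrim and Tan Lei showed that blowing up an arc of a postcritically
finite rational map gives a rational map, provided the arc is made of
eventually periodic pieces whose orbits stay off it. We show that the
orbits need only stay off the inner pieces, and that this remaining
condition cannot be dropped. We then allow arbitrary arcs and arbitrary
postcritically finite branched coverings of degree $d$. When the
multiplicity is at least $5d^2$, the blow-ups of a single map exhaust a
pure Hurwitz class. Every such map with at least three postcritical
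points, obstructed or not, becomes equivalent to a rational map after
one suitable arc is blown up $7d^2$ times. It also has an arc all of
whose blow-ups are obstructed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:S^2\to S^2$ be an orientation-preserving branched covering, with
critical set $C(f)$ and {\it postcritical set}
$P(f)=\bigcup_{k>0}f^k(C(f))$. When $P(f)$ is finite, we call $f$
{\it realizable} if it is equivalent to a rational map, that is,
conjugate to one up to isotopy relative to $P(f)$. By Thurston's theorem
\cite{DH}, apart from a known family of exceptions, $f$ is realizable
exactly when it has no obstruction.

\gap\noindent{\bf Convention:} Branched coverings have finite
postcritical sets, homeomorphisms preserve orientation, and $d\geq2$ is
the degree of $f$.
\gap

Pilgrim and Tan Lei \cite{PT} introduced the following surgery. Slit the
sphere along an arc $\alpha$ on which $f$ is injective, and fill the slit
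with $n$ copies of the complement of $f(\alpha)$. The result is a
branched covering $g$ of degree $d+n$, called {\it $f$ blown up $n$ times
along $\alpha$}. Their main theorem \cite[Theorem A]{PT} says that $g$ is
realizable under three hypotheses. The map $f$ must be rational; the
pieces into which the preimages of the marked points cut $\alpha$ must be
eventually periodic up to isotopy; and the orbits of these pieces must
have lifts which stay off $\alpha$. We examine all three.

The third hypothesis is needed only for the inner pieces of $\alpha$
(Theorem A). It can therefore be deleted when there are one or two
pieces. It cannot be deleted when there are three (\S\ref{ss:three}).

Without the second hypothesis, the surgery can erase the difference
between a rational map and an obstructed one. For large $n$ and suitable
endpoints, {\it every} twist of $g$ is again a blow-up of the same map
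$f$ (Theorem B). This leads to the following corollary of Theorem C.

\gap\noindent{\bf Theorem:} {\it Let $f$ be any branched covering with
$|P(f)|\geq3$, realizable or not.
\begin{enumerate}
\item For every $n\geq7d^2$ there is an arc along which the $n$-fold
blow-up of $f$ is realizable.
\item There is an arc along which no blow-up of $f$ is realizable.
\end{enumerate}}

We do not find the best bound in (1). It cannot be less than $d-3$
(\S\ref{ss:lower}). If $f$ is rational and its orbifold is not
$(2,2,2,2)$, then one arc works for all $n\geq1$ (\S\ref{ss:small}).

The main new tool is Theorem \ref{thm:sep}, {\it Separation by sectors}.
The preimage under $g$ of an arc joining the two new critical values cuts
the sphere into sectors. The theorem chooses the arc so that the old
critical points all lie in different sectors. Over the complement of that
arc, $g$ is then a disjoint union of power maps.

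The closest earlier work is that of Bonk, Hlushchanka and Iseli
\cite{BHI}. They remove the obstruction of a map with four postcritical
points by blowing up suitable arcs, and suggest that this should be
possible for any number of postcritical points. Part (1) above does it
with a single arc. Theorem \ref{thm:tree} does it with several arcs and
without enlarging the postcritical set. Park \cite{Pa} extended the
intersection theorem of \cite{PT} from periodic arcs to invariant graphs
of zero entropy. The difficulty in Theorem A is different: an arc which
crosses $\alpha$ is cut by the surgery, so invariance is lost. Blow-ups
of homeomorphisms describe the critically fixed maps \cite{CGNPP,HP}. For
these, Hlushchanka and Prochorov \cite{HP} show that certain Dehn twists
amount to changing the graph which is blown up, a phenomenon akin to
Theorem B.

\gap\noindent{\bf Organization of the paper.}
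\begin{itemize}
\item \S\ref{s:def}: definitions and statements of Theorems A, B and C.
\item \S\ref{s:proofs}: their proofs.
\item \S\ref{s:comp}: two further ways of obtaining realizable blow-ups.
\item \S\ref{s:ex}: examples which limit possible improvements.
\item \S\ref{s:app}: an appendix proving {\it Separation by sectors}.
\end{itemize}

\noindent{\bf Example: the rabbit and the airplane.} The rabbit,
corabbit and airplane polynomials are twists of one another \cite{BN}.
For each of them, mark $f^{-1}(P(f))$, which consists of $P(f)$ and two
more points. Blow up $n\geq20$ times along a lift of an arc joining these
two points. By Corollary \ref{cor:same}, as the arc varies, the three
polynomials produce exactly the same equivalence classes.

\section{Blowing up an arc}\label{s:def}

\subsection{Marked coverings, arcs and curves}

A {\it marked branched covering} $(f,X)$ comes with a finite set
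$X\supset P(f)$ such that $f(X)\subset X$. Isotopy, equivalence and
realizability are then understood relative to $X$. If $(f,X)$ is
realizable, so is $f$. A {\it twist} of $(f,X)$ is a map $(h\circ f,X)$,
where $h$ is a homeomorphism fixing $X$ pointwise. Up to equivalence, the
twists make up the {\it pure Hurwitz class} of $(f,X)$.

An {\it arc in $(S^2,X)$} has its endpoints, possibly equal, in $X$, and
its interior is embedded in $S^2\setminus X$. Its {\it lifts} are the
closures of the components of the preimage of its interior. A {\it curve}
is a simple closed curve in $S^2\setminus X$. We call it {\it essential}
if each side contains at least two marked points. We write
$\gamma\cdot\eta$ for the geometric intersection number of arcs or
curves; endpoints are never counted. For standard facts on isotopy,
bigons and mapping class groups see \cite{FM}.

Let $\Gamma$ be a set of disjoint, pairwise nonisotopic essential curves.
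The $(\gamma_1,\gamma)$ entry of the matrix $f_\Gamma$ is
$\sum1/\deg\gamma'$, summed over the components $\gamma'$ of
$f^{-1}(\gamma)$ isotopic to $\gamma_1$. Here $\deg\gamma'$ is the degree
of $\gamma'\to\gamma$. We call $\Gamma$ an {\it obstruction} if this
matrix is irreducible and has spectral radius at least one. We write
$\wt\Gamma$ for the union of the components of the preimage of $\Gamma$
which are isotopic to members of $\Gamma$.

\subsection{The blown-up map}

As in \cite{PT}, an embedded arc $\alpha$ satisfies the {\it Blowing Up
Conditions} if $f|\alpha$ is injective, $\alpha$ is a union of
consecutive arcs $\alpha_1,\dots,\alpha_L$ in $(S^2,f^{-1}(X))$, and
$\Int\alpha$ misses $X\cup C(f)$. We call the $\alpha_j$ its {\it
pieces}.

Thicken $\alpha$ to a thin closed disc $D$, bounded by two copies of
$\alpha$ with the same endpoints. Let $\kappa:S^2\to S^2$ collapse $D$
onto $\alpha$ along disjoint chords joining the two copies. We take
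$\kappa$ to be a homeomorphism from $S^2\setminus D$ to
$S^2\setminus\alpha$, equal to the identity outside a thin neighborhood
of $\Int\alpha$. The $n$-fold blow-up $g$ equals $f\circ\kappa$ off
$\Int D$. The disc $D$ is divided into $n$ consecutive {\it sheets}, each
mapped homeomorphically onto $S^2\setminus f(\alpha)$.

The class of $(g,X)$ depends only on $n$, the class of $(f,X)$, and the
isotopy classes of the pieces relative to $f^{-1}(X)$
\cite[\S2.5]{PT}. If $h_0,h_1$ are homeomorphisms fixing $X$ pointwise,
then $h_0gh_1$ is the blow-up of $h_0fh_1$ along $h_1^{-1}(\alpha)$.

\subsection{Statement of main results}

\leavevmode

\gap\noindent{\bf Theorem A: (Eventually periodic arcs)} {\it Let $(f,X)$
be a marked rational map and let $\alpha$ satisfy the Blowing Up
Conditions. Suppose there is a finite set $\Lambda$ of arcs in $(S^2,X)$
such that
\begin{enumerate}
\item each $f(\alpha_j)$ is isotopic to a member of $\Lambda$, and each
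$\lambda\in\Lambda$ is isotopic to a lift $\wt\lambda$ of some
$\lambda^+\in\Lambda$;
\item for $1<j<L$, each $\wt\lambda$ has intersection number zero with
$\alpha_j$ relative to $f^{-1}(X)$.
\end{enumerate}
Then the $n$-fold blow-up $(g,X)$ is realizable for every $n\geq1$.}
\gap

In \cite[Theorem A]{PT} the lifts must avoid all of $\Int\alpha$.
Condition (2) is empty when $L\leq2$, and so we have:

\begin{cor}
If $\alpha$ has one or two pieces, and their images are eventually
periodic up to isotopy, then every blow-up of the marked rational map
$(f,X)$ along $\alpha$ is realizable.
\end{cor}

Now let $(f,X)$ be any marked branched covering. Two distinct points
$u,w\in X$ are {\it free} if no point of $X\cup C(f)$ maps to either of
them. An {\it arc over $(u,w)$} is a lift of an arc in $(S^2,X)$ from $u$
to $w$. It satisfies the Blowing Up Conditions with $L=1$.

\gap\noindent{\bf Theorem B: (Every twist is a blow-up)} {\it Let $u,w$
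be free, let $n\geq5d^2$, and let $g$ be the $n$-fold blow-up of $f$
along an arc over $(u,w)$. Then every twist of $(g,X)$ is equivalent to
the $n$-fold blow-up of $(f,X)$ along some arc over $(u,w)$.}
\gap

A blow-up of a twist is a twist of a blow-up. Hence:

\begin{cor}\label{cor:same}
For $n\geq5d^2$, all twists of $(f,X)$ have the same set of equivalence
classes of $n$-fold blow-ups along arcs over $(u,w)$.
\end{cor}

\noindent{\bf Theorem C: (Good and bad arcs)} {\it Let $(f,Y)$ be a
marked branched covering with $c$ periodic cycles in $Y$. Suppose that
$u$, $w$, $u'=f(u)$, $w'=f(w)$ are four distinct points outside $Y$, and
that $f(u'),f(w')\in Y$. Put $X=Y\cup\{u,w,u',w'\}$.
\begin{enumerate}
\item For every $n\geq6d^2+c$ there is an arc over $(u,w)$ along which
the $n$-fold blow-up of $(f,X)$ is realizable.
\item There is an arc over $(u,w)$ along which no blow-up of $f$ is
realizable, even as an unmarked map.
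\end{enumerate}}

To deduce the theorem in the introduction, take $Y=f^{-1}(P(f))$. Then
$|Y|\geq4$ and $c\leq2d-2\leq d^2$. By the Riemann--Hurwitz formula,
$f^{-1}(Y)\setminus Y$ has $(d-1)(|Y|-2)\geq2$ points. Choose $u',w'$
among them, and let $u,w$ be any preimages.

\section{Proofs of Theorems A, B and C}\label{s:proofs}

\S\ref{ss:obs} collects facts about obstructions, and \S\ref{ss:A} proves
Theorem A. In \S\ref{ss:sectors} we state {\it Separation by sectors},
which is used for Theorem B in \S\ref{ss:B} and for Theorem C(1) in
\S\ref{ss:C1}. Theorem C(2) is proved in \S\ref{ss:C2}.

\subsection{Obstructions}\label{ss:obs}

We use Thurston's theorem in its marked form.

\begin{thm}[\cite{DH,BCT}]\label{thm:th}
If the orbifold of $g$ is not $(2,2,2,2)$, then $(g,X)$ is realizable if
and only if it has no obstruction.
\end{thm}

The orbifold is not $(2,2,2,2)$ if some critical point is periodic or has
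local degree at least three, or if $|P(g)|\geq5$.

Below, $\Gamma$ is an obstruction for $(g,X)$. For $\gamma\in\Gamma$, a
sum over $\gamma'$ runs over the components of $g^{-1}(\gamma)$ in
$\wt\Gamma$.

\begin{lemma}[Weights]\label{lem:w}
Let $y\geq0$ be a function on the isotopy classes in $\Gamma$, and
suppose that
$\sum_{\gamma'}y(\gamma')/\deg\gamma'\leq\varepsilon\,y(\gamma)$ for all
$\gamma\in\Gamma$. If $\varepsilon<1$, then $y=0$. If $\varepsilon=1$,
all these inequalities are equalities.
\end{lemma}

\begin{proof}
Sum the inequalities against a positive Perron--Frobenius eigenvector $v$
of $g_\Gamma$. The left side becomes $\langle y,v\rangle$ times the
spectral radius, and the right side becomes
$\varepsilon\langle y,v\rangle$.
\end{proof}

The next lemma is the part we need of the theorem of the same name in
\cite{PT}.

\begin{lemma}[Arcs intersecting obstructions]\label{lem:aio}
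Let $\Theta$ be a finite family of arcs in $(S^2,X)$. Suppose that
$\wt\Theta$ consists of one lift under $g$ of each member of $\Theta$,
and that these lifts are isotopic, in some order, to the members of
$\Theta$. Let $\Gamma$ meet each arc of $\Theta$ minimally and avoid
their crossings. Then $\wt\Gamma$ meets $g^{-1}(\Theta)$ only in
$\wt\Theta$. If $\Gamma$ meets $\Theta$, then $\wt\Gamma$ is isotopic to
$\Gamma$, maps homeomorphically onto it, and meets $\wt\Theta$ minimally.
\end{lemma}

\begin{proof}
Put $x(\gamma)=\sum_{\theta\in\Theta}\gamma\cdot\theta$. We may assume
that $x$ is not identically zero on $\Gamma$. We have
\[
\sum_{\gamma'}\frac{x(\gamma')}{\deg\gamma'}\leq\sum_{\gamma'}x(\gamma')
\leq\#\bigl(g^{-1}(\gamma)\cap\wt\Theta\bigr)=x(\gamma).
\]
By irreducibility $x>0$, and by Lemma \ref{lem:w} equality holds
throughout. So all the degrees are one. Summing over $\gamma$ shows that
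each class of $\Gamma$ occurs only once in $\wt\Gamma$, so $g_\Gamma$ is
a permutation matrix. Thus $\wt\Gamma$ meets $g^{-1}(\Theta)$ in exactly
$\sum_\gamma x(\gamma)$ points, and it meets $\wt\Theta$ at least that
often.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:A}

We may assume $|X|\geq4$. We use the following consequence of expansion
in the orbifold metric \cite[\S19]{Mi}:
\begin{equation}\label{eq:shrink}
\parbox{0.8\textwidth}{if a compact path avoids the superattracting
cycles of $f$, the diameters of its lifts under $f^k$ tend to zero
uniformly.}
\end{equation}

Keep one arc of $\Lambda$ in each isotopy class, and keep only the orbits
of the $f(\alpha_j)$ under $\lambda\mapsto\lambda^+$. None of these arcs
is a trivial loop, since the lifts of a trivial loop are trivial loops.
Let $\Theta\subset\Lambda$ be the set of periodic arcs. By
(\ref{eq:shrink}), each has an endpoint on a superattracting cycle. So
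$f$ and $g$ have periodic critical points, and Theorem \ref{thm:th}
applies to both.

Suppose $\Gamma$ is an obstruction for $g$. As in \cite{PT}, it is enough
to place $\Gamma$ so that $\wt\Gamma$ misses $\partial D$. Indeed,
$\wt\Gamma$ then misses $D$, since its components are essential. So
$\kappa(\wt\Gamma)$ consists of lifts under $f$ with the same classes and
degrees. This gives $f_\Gamma\geq g_\Gamma$, which is impossible for the
rational map $f$.

Represent the arcs of $\Lambda$, including the $f(\alpha_j)$, by
geodesics for a complete hyperbolic metric of finite area on
$S^2\setminus X$. Their lifts are geodesics in
$S^2\setminus f^{-1}(X)$. In particular, no $\wt\lambda$ crosses a piece
$\alpha_j$ with $1<j<L$.

The {\it depth} of $\lambda\in\Lambda$ is the number of steps it takes to
reach $\Theta$. The lifts $\wt\theta$ with $\theta\in\Theta$ are given
depth zero. Any other lift of a member of $\Lambda$ is given depth one
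more than that of its image. Thus $\wt\lambda$ has the same depth as
$\lambda$.

We claim that {\it lifts which cross have equal depth}. For distinct
$\theta,\mu\in\Theta$,
\[
\theta\cdot\mu\leq\#(\wt\theta\cap\wt\mu)
\leq\#\bigl(\wt\theta\cap f^{-1}(\mu^+)\bigr)=\theta^+\cdot\mu^+.
\]
Since $\theta\mapsto\theta^+$ permutes $\Theta$, equality holds. So no
lift of depth zero crosses a lift of depth one. In general, if lifts of
$\lambda$ and $\mu$ cross, then $\lambda\cdot\mu>0$, so $\wt\lambda$ and
$\wt\mu$ cross. Passing to this new pair lowers each positive depth by
one and preserves depth zero. If the depths were different, repetition
would lead to depths zero and one. This proves the claim.

\gap\noindent{\bf Case 1: every piece has positive depth.} By the claim,
the arcs $\wt\theta$ miss $\Int\alpha$. So the arcs
$\kappa^{-1}(\wt\theta)$ are lifts under $g$ to which Lemma \ref{lem:aio}
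applies. Let $\Gamma$ meet all arcs of $\Lambda$ minimally and avoid
their crossings.

Call a lift $\nu$ under $f$ {\it clear} if $\wt\Gamma$ misses
$\kappa^{-1}(\nu)\setminus\Int D$, which is a subset of
$g^{-1}(f(\nu))$. By Lemma \ref{lem:aio}, the lifts of depth one are
clear. Suppose those of depth $k\geq1$ are clear, and let
$\lambda\in\Lambda$ have depth $k$.

If $\wt\lambda$ is a piece, it is all of $\alpha$, since its endpoints
are marked. Then $\wt\Gamma$ misses $\partial D$ and we are done.
Otherwise $\kappa^{-1}(\wt\lambda)$ is an arc isotopic to $\lambda$. It
can meet $\wt\Gamma$ only in the chords of $D$ lying over the crossings
of $\wt\lambda$ with $\alpha$. A crossed piece has depth $k$, so it is
clear, and it is $\alpha_1$ or $\alpha_L$. Hence each of these chords
cuts off an end of $D$ containing no point of
$\wt\Gamma\cap\partial D$. Since $\Int D$ contains no marked point, an
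isotopy in $\Int D$ moves $\wt\Gamma$ off all these chords. Therefore
$\Gamma\cdot\lambda=0$. So $\Gamma$ misses $\lambda$, and all lifts of
$\lambda$ are clear.

By induction every lift of positive depth is clear. In particular the
pieces are, and $\wt\Gamma$ misses $\partial D$.

\gap\noindent{\bf Case 2: some piece has depth zero.} Its endpoints are
marked, so $L=1$ and $\alpha=\wt\theta$ for some $\theta\in\Theta$. Other
arcs of the cycle may cross $\alpha$. We will enclose the whole cycle in
polygons whose sides survive the surgery.

We first replace the arcs by internal rays, following an idea from
\cite{Pi}. Let $\lambda_0=f(\alpha),\lambda_1=\alpha,\lambda_2,\dots$ be
successive lifts following the cycle backwards. Let $p$ be a multiple of
its length such that $f^p$ fixes both endpoints of $\lambda_0$. Make
$\lambda_0$ radial in the B\"ottcher coordinate near each superattracting
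endpoint. Turning such an end through an angle $t$ turns the end of
$\lambda_p$ through $t/m$, where $m\geq2$ is the local degree of $f^p$.
So we may arrange that $\lambda_0$ and $\lambda_p$ are isotopic by an
isotopy which is stationary near these ends. Then $\lambda_{kp}$ consists
of longer and longer segments of one or two internal rays fixed by $f^p$,
and of a subarc whose diameter tends to zero by (\ref{eq:shrink}). Thus
the rays land at a common periodic point $q$ of the Julia set. If there
is only one ray, $q$ is the other endpoint of $\lambda_0$.

Let $S$ be the union of these closed rays and their forward images. The
rays of $S$ landing at each point of the cycle of $q$ form a star.
Thicken each star to a thin polygon whose vertices, possibly repeated,
are the superattracting ends of its rays. Let $W$ be the union of the
polygons. Their interiors are disjoint, and each contains at most one
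marked point. The map $f$ permutes the rays and is locally injective on
the cycle of $q$. So there is a homeomorphism $\phi$, isotopic to the
identity relative to $S\cup X$, such that $F=f\circ\phi$ maps $W$
homeomorphically onto itself. Replacing $\alpha$ by
$\phi^{-1}(\lambda_{kp+1})$ with $k$ large, we may assume that $g$ is a
blow-up of $F$ along an arc in $W$, and that $g=F$ off $\Int W$.

Let $\Gamma$ meet the sides of $W$ minimally. If it misses them, it
misses $W\supset F(\alpha)$, and so $\wt\Gamma$ misses $\partial D$.

Suppose instead that $\Gamma$ meets the sides. Apply Lemma \ref{lem:aio}
repeatedly to the family of sides. We obtain $\Gamma_0=\Gamma$ and
$\Gamma_{k+1}=\wt{\Gamma_k}$, each meeting $\partial W$ minimally, with
$g:\Gamma_{k+1}\to\Gamma_k$ a homeomorphism. Moreover $\Gamma_{k+1}$
meets $g^{-1}(\partial W)$ only in $\partial W$. Hence a component
$\zeta$ of $\Gamma\setminus\Int W$ lifts under $F^k$ to a component
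$\zeta_k$ of $\Gamma_k\setminus\Int W$.

Extend both ends of $\zeta$ through $\Int W\setminus S$ to the cycle of
$q$, and lift this extension to one of $\zeta_k$. Lifting isotopies gives
$F^k=f^k\circ\phi_k$, with $\phi_k$ isotopic to the identity relative to
$S\cup X$. By (\ref{eq:shrink}), the image of the extended $\zeta_k$
under $\phi_k$ has diameter tending to zero. For large $k$ it is
therefore a small loop at a point of the cycle, meeting $S$ only there.
It lies in one angle between consecutive rays, and is contractible in
that angle. So both ends of $\zeta_k$ lie on one side of $W$, and
$\zeta_k$ is homotopic in $S^2\setminus X$ to a subarc of that side. This
contradicts minimality. \qed

\subsection{Sectors}\label{ss:sectors}

Let $u,w$ be free for $(f,X)$, and put $X_0=X\setminus\{u,w\}$. Let $g$
be the $n$-fold blow-up along an arc $\alpha$ over $(u,w)$, with
endpoints $a\mapsto u$ and $b\mapsto w$. The points $a,b$ are unmarked,
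and $g$ has local degree $n+1$ at each. The other $d-1$ preimages of $u$,
and those of $w$, are not critical. Near $X\cup C(f)$ we have $g=f$.

\begin{lemma}[Moving the endpoints]\label{lem:move}
Suppose $h$ fixes $X$ pointwise and is isotopic to the identity relative
to $X_0$. Then $(h\circ g,X)$ is equivalent to the $n$-fold blow-up of
$(f,X)$ along an arc over $(u,w)$ which does not depend on $n$.
\end{lemma}

\begin{proof}
The critical values of $f$ lie in $X_0$, so the isotopy lifts. Thus
$hf=f\wt h$, with $\wt h$ isotopic to the identity relative to
$f^{-1}(X_0)\supset X$. The map $hg\wt h^{-1}$ is equivalent to $hg$. It
is the blow-up of $hf\wt h^{-1}=f$ along $\wt h(\alpha)$, which is a lift
of $h(f(\alpha))$.
\end{proof}

Assume now that $n\geq d$, and let $\beta$ be {\it any} arc in $(S^2,X)$
from $u$ to $w$. The {\it sectors} of $\beta$ are the components of
$g^{-1}(S^2\setminus\beta)$. Each point of $X\cup C(f)$ lies in a sector.

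Of the $n+1$ lifts of $\beta$ starting at $a$, at most $d-1$ fail to end
at $b$. Call those which end at $b$ {\it walls}. In the graph
$g^{-1}(\beta)$, every vertex other than $a$ and $b$ has valence one. So
there is exactly one sector between two consecutive walls. The sectors
are thus cyclically ordered, and
\begin{equation}\label{eq:count}
\text{there are at least $n-d+2$ sectors.}
\end{equation}
A sector with at most one critical point is a disc, mapped onto
$S^2\setminus\beta$ like a power of $z$.

\begin{thm}[Separation by sectors]\label{thm:sep}
Let $n\geq5d^2$, and let $\Sigma$ consist of $C(f)$ and at most $2d$
further points of $X$. Then $\beta$ can be chosen so that each sector
contains at most one point of $\Sigma$.
\end{thm}

The proof is in \S\ref{s:app}. Note that, by the Riemann--Hurwitz
formula,
\begin{equation}\label{eq:sigma}
\sum_{x\in\Sigma}\deg_xf=2d-2+|\Sigma|\leq6d-4.
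\end{equation}

\subsection{Proof of Theorem B}\label{ss:B}

Let $\mathcal N$ be the group of homeomorphisms $h$ which fix $X$
pointwise and satisfy $hg=g\wt h$ for some $\wt h$ isotopic to the
identity relative to $X$. We show that $\mathcal N$ maps onto the pure
mapping class group of $(S^2,X_0)$.

That group is generated by Dehn twists about curves enclosing two points.
So let $e$ be an arc in $(S^2,X_0)$ joining distinct points $v,v'$. Apply
Theorem \ref{thm:sep}, {\it Separation by sectors}, to
\[
\Sigma=C(f)\cup\bigl(X\cap f^{-1}\{v,v'\}\bigr).
\]
The resulting arc $\beta$ misses $X_0$, so we can move $e$ off $\beta$ by
an isotopy relative to $X_0$. Let $U$ be a thin disc around $e$, disjoint
from $\beta$. Let $T$ be the Dehn twist supported in a collar of
$\partial U$ inside $U$.

Each component of $g^{-1}(U)$ lies in a sector, and its critical and
marked points belong to $\Sigma$. So it contains at most one such point,
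and it is a disc mapped like $z\mapsto z^j$. On this disc $T$ lifts to a
homeomorphism which is the identity on the boundary and a deck
transformation inside the collar. The lift fixes the marked point, if
there is one. By the Alexander trick it is isotopic to the identity
relative to that point and the boundary. Thus $T\in\mathcal N$.

Now let $h$ be any homeomorphism fixing $X$ pointwise. Write $h=h_0h_1$,
with $h_1\in\mathcal N$ and $h_0$ isotopic to the identity relative to
$X_0$. Then $hg=h_0g\wt h_1$ is equivalent to $h_0g$, and Lemma
\ref{lem:move} applies. \qed

\subsection{Proof of Theorem C(1)}\label{ss:C1}

The points $u,w$ are free. Let $g$ be the $n$-fold blow-up along any arc
over $(u,w)$. By Theorem B it is enough to find one realizable twist of
$g$. Choose a {\it leader} in each of the $c$ periodic cycles in $X$.

\gap\noindent{\bf Step 1: choosing the sectors.} We find an arc $\beta$
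with the following properties.
\begin{enumerate}
\item[(a)] Each sector contains at most one critical point.
\item[(b)] The sector of a leader contains no other periodic marked
point.
\item[(c)] There are two triples of consecutive sectors of degree one,
whose eight walls are distinct. The only marked points in them are $u$,
in the middle sector of one, and $w$, in the middle sector of the other.
\end{enumerate}

Let $V$ be the set of critical values of $f$. A point has at most one
periodic preimage, so Theorem \ref{thm:sep} applies to the union $\Sigma$
of $C(f)$ and the periodic marked points in $f^{-1}(V)$. This gives (a).
The set $f^{-1}(V)$ has $d|V|-(2d-2)\leq2(d-1)^2$ points. By
(\ref{eq:count}) there are at least $6(d-1)^2+8$ sectors. So at least
eight sectors have the property that neither they nor their neighbors
contain a critical or marked point over $V$. Two of these are at cyclic
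distance at least four. {\it Reserve} the two triples centered at them.

We next distribute the marked points lying over a point
$v\in X_0\setminus V$. Push $v$ around a loop avoiding the other marked
points, dragging $\beta$ along. Since $v$ is not a critical value of $g$,
this isotopy lifts, and the lift carries the old sectors to the new ones.
Points over the other marked points stay in their sectors. The $d+n$
points over $v$ are permuted by the monodromy of the loop. These
permutations form a transitive group. For a uniformly random element of
it, a given point over $v$ lands in a given sector of degree $j$ with
probability $j/(d+n)$.

The only marked points over $u'$ and $w'$ are $u$ and $w$. Put them in
the middle reserved sectors. Then treat the points $v\in Y\setminus V$ in
turn, beginning with the images of leaders. We require all marked points
over $v$ to avoid the six reserved sectors. We require the periodic one,
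if there is one, also to avoid the sectors containing a point of $\Sigma$
or a leader already placed. By (\ref{eq:sigma}), the probability of
failure is at most
\[
\frac{6d+(6d-4)+c}{d+n}<1.
\]
So each choice can be made, and we obtain (b) and (c).

\gap\noindent{\bf Step 2: choosing the twist.} Let $\eta$ run from $u$ to
$a$ in the sector of $u$, and then from $a$ to $w$ in the sector of $w$.
It is an arc in $(S^2,X)$. Choose a homeomorphism $h$ fixing $X$
pointwise with $h(\beta)=\eta$, and put $G=h\circ g$. The walls are then
lifts of $\eta$ under $G$, and the sectors are the components of
$G^{-1}(S^2\setminus\eta)$. Since $G$ has a critical point of local
degree $n+1\geq3$, Theorem \ref{thm:th} applies. Suppose $\Gamma$ is an
obstruction for $G$, meeting $\eta$ minimally.

\gap\noindent{\bf Step 3: $\Gamma$ misses $\eta$.} As in \cite{BHI}, we
use intersection numbers to bound both the degrees and the number of
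lifts. Put $x(\gamma)=\gamma\cdot\eta$. Let $Q_1$ be the union of the
four walls bounding the sectors of $u$ and $w$, and let $Q_2$ be the
union of the four outer walls of the triples.

Each $Q_i$ bounds two discs with one marked point each, and $\eta$
consists of a radius of each disc. An essential lift $\gamma'$ meets
these discs in $\frac12\#(\gamma'\cap Q_i)$ disjoint arcs. Each of these
arcs can be moved to cross the radius at most once. So
$2x(\gamma')\leq\#(\gamma'\cap Q_i)$ for $i=1,2$. It follows that
\[
4x(\gamma')\leq\#\bigl(\gamma'\cap G^{-1}(\eta)\bigr)
=x(\gamma)\deg\gamma',
\qquad
2\sum_{\gamma'}x(\gamma')\leq\#\bigl(G^{-1}(\gamma)\cap Q_1\bigr)
=4x(\gamma).
\]
Together these give
$\sum_{\gamma'}x(\gamma')^2/\deg\gamma'\leq\frac12x(\gamma)^2$. By Lemma
\ref{lem:w}, $x=0$ on $\Gamma$.

\gap\noindent{\bf Step 4: $\Gamma$ does not exist.} We adapt the disc
argument used for topological polynomials \cite{BFH}. Each
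$\gamma\in\Gamma$ bounds a disc $U_\gamma$ disjoint from $\eta$. By (a),
each lift $\gamma'$ bounds a component $U'$ of $G^{-1}(U_\gamma)$ which
is a disc inside a sector. If $\gamma'$ is isotopic to
$\gamma_1\in\Gamma$, then $U'$ contains two marked points, so
$u\notin U'$ by (c). Hence $U'$ is isotopic to $U_{\gamma_1}$.

Every $\gamma_1\in\Gamma$ arises in this way. So for any two marked
points of $U_{\gamma_1}$ and any $k\geq0$, their images under $G^k$ lie
in a common sector. For $k\geq N=|X|$ both images are periodic. If they
were distinct for $k=N$ they would remain distinct, and one of them would
eventually be a leader, contradicting (b). Thus $G^N$ identifies the two
points. Consequently, along any chain of $N$ successive lifts isotopic to
members of $\Gamma$, the total degree is at least two.

The $(\gamma_1,\gamma)$ entry of $(G_\Gamma)^{kN}$ is the sum of the
reciprocal degrees of the lifts of $\gamma$ under $G^{kN}$ which are
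obtained by such chains and are isotopic to $\gamma_1$. Each of them
bounds a disc component of $G^{-kN}(U_\gamma)$ containing
$X\cap U_{\gamma_1}$. So there is at most one, and the entry is at most
$2^{-k}$. The spectral radius of $G_\Gamma$ is therefore less than one, a
contradiction. \qed

\subsection{Proof of Theorem C(2)}\label{ss:C2}

\begin{lemma}[Hooks]\label{lem:hook}
Let $(f,X)$ be a marked branched covering and let $\beta_0$ be an arc in
$(S^2,X)$ with distinct endpoints $u,w$. Let $\beta$ be an embedded arc
from $u$ to $w$ such that $\beta\cup\beta_0$ bounds a closed disc $B$.
Suppose $\psi$ is an inverse branch of $f$ on a neighborhood of $B$, with
\[
\psi(B)\cap X=\{u,w\}\subset\Int\psi(B).
\]
Let $g$ be any blow-up of $f$ along $\psi(\beta)$, and let $\gamma$ bound
a thin neighborhood of $\beta_0$. Then $\gamma$ has a lift under $g$ of
degree one which is isotopic to $\partial\psi(B)$.
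\end{lemma}

\begin{proof}
The disc $\kappa^{-1}(\psi(\Int B))$ maps homeomorphically onto $\Int B$
and borders one side of $D$. Across that side, in the first sheet of $D$,
lies a copy of $S^2\setminus B$. These two discs and the open arc between
them form a disc which $g$ maps homeomorphically onto
$S^2\setminus\beta_0$. The lift of $\gamma$ to this disc has degree one
and encloses $u$ and $w$. It lies in a thin disc neighborhood of
$\psi(B)$, whose only marked points are $u$ and $w$. So it is isotopic to
$\partial\psi(B)$.
\end{proof}

In the setting of Theorem C, choose an arc $e$ in $(S^2,X)$ from $u'$ to
$w'$ whose lift starting at $u$ ends at $w$. Such an arc is obtained from
any arc between these points by pushing $w'$ around a loop with suitable
monodromy. Let $\beta_0$ be an arc from $u$ to $w$ disjoint from $e$.
Join a thin strip along one side of $\beta_0$ to a neighborhood of $e$ by
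a band. This gives a closed disc $B$, bounded by $\beta_0$ and another
arc $\beta$, with $e\subset\Int B$ and $B\cap X=\{u,w,u',w'\}$.

The disc $B$ contains no critical value of $f$. So there is an inverse
branch $\psi$ near $B$ with $\psi(u')=u$ and $\psi(w')=w$. No other
marked point maps into $B$, and Lemma \ref{lem:hook} applies.

Any two embedded arcs in the connected surface $S^2\setminus X_0$ are
ambient isotopic. So there is an $h$ as in Lemma \ref{lem:move} with
$h(\beta_0)=\psi(e)$. For every $n\geq1$, the curve $h(\gamma)$ is
isotopic to one of its own lifts of degree one under $hg$. It separates
the postcritical points $u,w$ from the postcritical points $u',w'$, and
$|P(hg)|\geq5$. So $hg$ is not realizable, even as an unmarked map. By
Lemma \ref{lem:move}, it is equivalent to the blow-up of $f$ along an arc
independent of $n$. \qed

\section{Complements}\label{s:comp}

\subsection{Keeping the postcritical set}

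Theorem C adds four marked points. If several arcs may be blown up at
once, as in \cite{BHI}, none need be added.

\begin{thm}[Blowing up the preimage of a tree]\label{thm:tree}
Let $(f,X)$ be a marked branched covering and let $T$ be an embedded tree
with vertex set $X$. Let $g$ be $f$ blown up $n$ times along every edge
of $f^{-1}(T)$. Then $(g,X)$ is realizable for all sufficiently large
$n$.
\end{thm}

\begin{proof}
Let $x(\gamma)$ be the sum of $\gamma\cdot e$ over the edges $e$ of $T$.
It is positive on essential curves. The graph $T'=f^{-1}(T)$ contains
$X$, and its faces are discs. So each edge of $T$ is homotopic to a path
made of edges of $T'$ and of arbitrarily small arcs around vertices.
Hence there is a constant $A$, independent of $n$, such that
$x(\gamma)\leq A\,\#(\gamma\cap T')$ for every curve $\gamma$ transverse
to $T'$.

The graph $g^{-1}(T)$ contains $n+1$ copies of $T'$ with no common edge.
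Each is isotopic to $T'$ and covers each edge of $T$ exactly $d$ times.
If $\gamma$ meets $T$ minimally, its lifts therefore satisfy
\[
(n+1)\,x(\gamma')\leq A\,x(\gamma)\deg\gamma',
\qquad
\sum_{\gamma'}x(\gamma')\leq Ad\,x(\gamma).
\]
So Lemma \ref{lem:w} applies to $y=x^2$ with
$\varepsilon=A^2d/(n+1)$. For large $n$ there is no obstruction, and
Theorem \ref{thm:th} applies.
\end{proof}

\subsection{Small arcs of rational maps}\label{ss:small}

A rational map whose Julia set is the whole sphere has no eventually
periodic arc with distinct endpoints, by (\ref{eq:shrink}). Theorem A
says nothing about it, but the next result does.

\begin{thm}[Small arcs]
Let $f$ be a rational map whose orbifold is not $(2,2,2,2)$. There is an
arc along which the $n$-fold blow-up of $f$ is realizable for every
$n\geq1$.
\end{thm}

\begin{proof}
We use the pullback map $\sigma$ on the Teichm\"uller space of the marked
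sphere \cite{DH,BCT}. It does not increase distances, and it has a fixed
point exactly when the marked map is realizable. If the orbifold is not
$(2,2,2,2)$, some iterate of it strictly decreases distances.

Mark $f$ by a set $Y$ with $|Y|\geq4$. Choose a repelling periodic point
$p\notin Y$ and a nonperiodic preimage $p'$ of $p$. Choose a short arc
near $p$ with endpoints in the backward orbit of $Y$. Pull it back $k$
times along the cycle of $p$, where $k$ is a multiple of the period, and
then once more to a neighborhood of $p'$. The resulting arc $\alpha$ lies
in a disc about $p'$ whose radius is exponentially small in $k$. Let $X$
be the union of $Y$ and the orbits of the endpoints of $f(\alpha)$. Then
$X$ avoids a fixed disc about $p'$, and $f^{k+k_0}(X)\subset Y$ for a
constant $k_0$.

On the Teichm\"uller space of $(S^2,X)$, the map $\sigma_f^{k+k_0}$
factors through the Teichm\"uller space of $(S^2,Y)$ by maps which do not
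increase distances. On the latter space, the iterates of $\sigma_f$
converge to its fixed point uniformly on compact sets. So for some
$N=k+O(1)$, the map $\sigma_f^N$ for $(S^2,X)$ sends the closed ball of
radius $1$ about its fixed point into the ball of radius $1/2$.

Let $g$ be any blow-up along $\alpha$, and let $\tau$ lie in the ball of
radius $2$. Represent $\tau$ by a complex structure of uniformly bounded
dilatation. Its pullbacks by $f$ and $g$ agree outside a disc about $p'$
which is separated from $X$ by an annulus of modulus at least a constant
times $k$. In suitable uniformizing coordinates, the identity is then a
univalent map $z+O(1/z)$ on $|z|>1$, and the marked points lie in $|z|>R$
with $R$ exponentially large in $k$. Interpolating with the identity on
$R/4<|z|<R/2$ shows that the distance from $\sigma_g(\tau)$ to
$\sigma_f(\tau)$ is $O(R^{-2})$, uniformly in $n$.

For large $k$ this is less than $1/(2N)$, so $\sigma_g^N$ maps the closed
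unit ball into itself. Also $|P(g)|\geq5$. An iterate of $\sigma_g$
therefore preserves this compact ball and strictly decreases distances.
It has a unique fixed point, which $\sigma_g$ must fix.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{An obstructed blow-up with three eventually periodic pieces}
\label{ss:three}

We show that condition (2) of Theorem A cannot be deleted when $L=3$.
Let $M(z)=-z$, and consider the invariant tree
\[
[-2,2]\ \cup\ \pm[1,1+i]\ \cup\ \pm[2,2+i]
\]
with vertex set $Y=\{\pm1,\pm2,\pm(1+i),\pm(2+i)\}$. Let $f$ be $M$ blown
up once along each of the seven edges. Then $(f,Y)$ is realizable, by the
theorem on blowing up M\"obius transformations \cite[\S4.2]{PT}. Let $E$
be the disc inserted along $[1,2]$, and let
$\psi:S^2\setminus[-2,-1]\to\Int E$ be the corresponding inverse branch.
Put
\[
u'=1+i,\quad w'=2+i,\quad u=\psi(u'),\quad w=\psi(w'),\quad
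X=Y\cup\{u,w\}.
\]
Since $X\subset f^{-1}(Y)$, the map $(f,X)$ is also realizable.

Draw three arcs in the upper half-plane, meeting the tree only at their
endpoints. Let $\lambda_1$ from $u'$ to $-1$ and $\lambda_3$ from $w'$ to
$-2$ be disjoint and miss the interior of the segment $[u',w']$. Let
$\beta_2$ go from $1$ to $2$, passing above $[u',w']$. We may assume that
$f=M$ on these arcs and their negatives, so all six are periodic. Let
$\beta_1$ and $\beta_3$ be the lifts of $\lambda_1$ and $\lambda_3$ in
$E$. They join $u$ to $1$ and $w$ to $2$. Put
\[
\beta=\beta_1\cup\beta_2\cup\beta_3,\qquad
\beta_0=\psi([u',w']),\qquad \alpha=\psi(\beta).
\]
Then $\alpha$ satisfies the Blowing Up Conditions with $L=3$, and
condition (1) of Theorem A holds.

The arcs $\lambda_1$, $[u',w']$, $\lambda_3$ and $[-2,-1]$ bound a
quadrilateral on the upper side of $[-2,-1]$. Its copy in $E$ borders the
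upper side of $E$. Together with the region between that side and
$\beta_2$, the copy forms a disc $B$ bounded by $\beta\cup\beta_0$. This
disc misses $[-2,-1]$ and contains $[u',w']$ in its interior. So Lemma
\ref{lem:hook}, {\it Hooks}, applies. Since $\beta_0\subset\Int\psi(B)$,
the curve around $\beta_0$ is isotopic to one of its own lifts of degree
one. As $P(g)=X$, no blow-up $g$ along $\alpha$ is realizable.

\subsection{The multiplicity must grow with the degree}\label{ss:lower}

Let $d\geq4$. Take a generic branched cover of degree $d$, with $2d-2$
distinct critical values. Precompose it with a homeomorphism sending each
critical value to one of its own noncritical preimages. The resulting map
$f$ fixes all its critical values. They remain fixed postcritical points
of any $n$-fold blow-up. A rational map of degree $d+n$ has at most
$d+n+1$ fixed points. So no blow-up of $f$ along a single arc is
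realizable unless $n\geq d-3$.

\section{Appendix: Proof of Theorem {\it Separation by sectors}}
\label{s:app}

\noindent{\bf Monodromy.} Choose a point $*\notin X$. Join it to the
points of $X$ by {\it legs} which meet only at $*$, in the cyclic order
$u,v_1,\dots,v_m,w$. The legs to $u$ and $w$ form an arc $\beta$. Let
$s,\pi_1,\dots,\pi_m$ be the permutations of $\Omega=g^{-1}(*)$ given by
loops around the legs to $u,v_1,\dots,v_m$. We orient the loops so that a
loop around consecutive legs gives the product of their permutations in
this order, composed from right to left.

A point $x$ over $v_i$ corresponds to a cycle $K_x$ of $\pi_i$. It
consists of the points of $\Omega$ from which the leg to $v_i$ lifts to
an arc ending at $x$. Let $S_i$ be the union of the $K_x$ for
$x\in\Sigma$ over $v_i$. Then $\pi_i$ is the identity off $S_i$. Also
$|S_i|\leq d$, and $\sum_i|S_i|\leq6d-4$ by (\ref{eq:sigma}).

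Let $H$ be the preimage under $g$ of the union of the legs to
$v_1,\dots,v_m$. The sectors correspond to the components of the graph
$H$, and hence to the orbits of $\langle\pi_1,\dots,\pi_m\rangle$ on
$\Omega$. A vertex of $H$ over some $v_i$ is a leaf unless it lies in
$\Sigma$. So two points of $\Sigma$ lie in the same sector exactly when
they are joined by a chain of points of $\Sigma$ in which consecutive
cycles $K_x$ intersect.

The permutation $s$ rotates the lifts of $\beta$ at $a$ and fixes the
others. Going around $a$, one passes through each sector once. Thus the
orbits are cyclically ordered, and $s$ moves exactly one point out of
each orbit, into the next. We call the image the {\it entry point} of
that next orbit.

We will change the legs by {\it winding}. Take a simple loop through $*$
which encloses a block of consecutive legs and has monodromy $r$. Wind
these legs $N$ times along the inside of the loop. With the appropriate
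direction of winding, their permutations are conjugated by $r^N$ and
their cycles $K_x$ become $r^NK_x$. The other legs do not change.

\gap Now choose the legs so that as many sectors as possible meet
$\Sigma$. Suppose that some sector contains two points of $\Sigma$. Let
$O$ be its orbit and $y$ its entry point. We will increase the number of
sectors meeting $\Sigma$.

\gap\noindent{\bf Step 1: bringing an overlap to the entry point.} The
point $y$ lies in some $S_i$. Keeping $\beta$ and the leg to $v_i$,
redraw the other legs so that this one comes next to the leg to $u$.
After renumbering, $y\in S_1$. Put $S'=S_2\cup\dots\cup S_m$ and
$\pi=\pi_1\cdots\pi_m$, and let $Z_0$ be the cycle of $\pi$ through $y$.

We claim that $Z_0$ meets $S_1\cap S'$. If not, each $z\in Z_0\cap S_1$
is fixed by $\pi_2,\dots,\pi_m$, so that
$\pi(z)=\pi_1(z)\in Z_0\cap S_1$. Then $Z_0$ is a single cycle of $\pi_1$
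and misses $S'$. It is therefore all of $O$, and the sector contains only
one point of $\Sigma$. This proves the claim.

Winding the block $v_1,\dots,v_m$ applies a power of $\pi$ to every
$S_i$. It does not change $\beta$, $s$, the orbits or their entry points.
So we may assume that $y\in K_x\cap K_{x'}$, where $x\in\Sigma$ lies over
$v_1$ and $x'\in\Sigma$ lies over another $v_j$.

\gap\noindent{\bf Step 2: sliding.} Let $\delta$ be the loop enclosing
the legs to $u$ and $v_1$. Its monodromy is $r=s\pi_1$. Since $\pi_1$
preserves the orbits, $r$ also moves exactly one point out of each orbit,
to the next entry point. So all entry points lie on one cycle $Z$ of $r$,
and every other cycle of $r$ lies in a single orbit. By (\ref{eq:count}),
\[
|S_1|\,|S'|\leq d(5d-4)<n-d+2\leq|Z|.
\]
For each pair in $(S_1\cap Z)\times(S'\cap Z)$, exactly one residue $N$
modulo $|Z|$ makes $r^N$ send the first point to the second. So there is
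an $N$ with
\begin{equation}\label{eq:slide}
r^N(S_1)\cap S'\cap Z=\emptyset.
\end{equation}
Wind the legs to $u$ and $v_1$ along $\delta$, $N$ times. This gives a
new arc $\beta$ and a new graph $H$.

\gap\noindent{\bf Step 3: no sectors merge, and one splits.} Only the
cycles over $v_1$ have moved. By (\ref{eq:slide}), a moved cycle can meet
$S'$ only off $Z$, and there $r$ preserves the old orbits. So if the new
cycles of two points of $\Sigma$ intersect, the two points lay in the
same old sector. Points of $\Sigma$ in different old sectors thus remain
in different sectors.

Let $\delta'$ be the component of $g^{-1}(\delta)$ through $Z$. It is a
Jordan curve which meets both the old and the new graph $H$ only in $Z$.
At all points of $Z$, the lifts of the leg to $v_1$ leave on one side of
$\delta'$, and the lifts of the legs to $v_2,\dots,v_m$ leave on the
other. The old edges from $y$ to $x$ and $x'$ show that $\delta'$
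separates $x$ from $x'$. A simple path from $x$ to $x'$ in the new graph
would therefore cross $\delta'$ at some $z\in Z$. The two neighbors of
$z$ on this path would lie in $\Sigma$, one over $v_1$ and one over
another $v_j$. Then $z\in r^N(S_1)\cap S'\cap Z$, contrary to
(\ref{eq:slide}).

So $x$ and $x'$ now lie in different sectors. More sectors meet $\Sigma$
than before, which contradicts the choice of the legs. \qed

\end{document}
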